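# Martingales with prescribed terminal value in singular spaces of nonpositive curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every integrable random point of a locally compact, geodesically complete CAT(0) space is shown to be the terminal value of exactly one martingale, in any filtration whose real martingales are continuous. A martingale here is a process that convex Lipschitz functions turn into submartingales. It is obtained as the limit of iterated conditional Fréchet means along arbitrary partitions with mesh tending to zero. In Brownian filtrations, the iterated means are shown to converge in every separable complete CAT(0) space, with no hypothesis of compactness, finite dimension, or curvature bounded below. Convergence of the product formula for Sturm's nonlinear heat semigroup follows. The first result adapts escape vectors and tangential collapse from the central limit theory of Fréchet means.

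## Introduction

### Overview

An integrable random vector is the terminal value of a unique martingale. The corresponding problem on manifolds was solved, under convexity hypotheses, by Kendall [Ken90], Picard [Pic91, Pic94], Darling [Dar95], and Arnaudon [Arn97]. Those solutions use Itô calculus or Taylor expansion on the target.

A complete CAT(0) space, or *Hadamard space*, offers neither tool, but it does have Fréchet means. Sturm [Stu02] used them to define martingales in discrete time. Christiansen and Sturm [CS08] passed to continuous time by iterating conditional means along finer and finer partitions. Conditional Fréchet means violate the tower property, so the basic question in their theory is whether the limit exists.

Convergence is known when the curvature is also bounded below, which forbids branching geodesics. It is known along subsequences for locally compact targets and Markov processes with a coupling property [CS08, Stu05]. Picard [Pic05] solved the terminal value problem on trees for certain probability spaces, and [ACNR25] treats a class of simply connected planar domains. To my knowledge, the problem has remained open for general singular targets, including Euclidean buildings and phylogenetic tree spaces.

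This paper solves it

- for all continuous filtrations, when the target is locally compact and geodesically complete; and
- for all separable Hadamard targets, in the sense of Christiansen and Sturm, when the filtration is Brownian.

### Motivations

Martingales with prescribed terminal value are the probabilistic form of the harmonic map heat flow. Sturm [Stu05] proposed to construct that flow by repeatedly replacing a map with its Fréchet means under a heat kernel. Convergence of this scheme is a special case of the problem above.

In statistics, the same problem asks how to update a forecast of a tree-valued quantity as information arrives continuously. The answer should not depend on the schedule of updates.

### Methods

The main idea comes from the central limit theorem of Mattingly, Miller, and Tran [MMT23]. They perturb a measure and record the resulting motion of its Fréchet mean, the *escape vector*. For perturbations within the support, these vectors are confined to a cone that a *tangential collapse* maps isometrically into a Euclidean space. Linear probability then applies, even at a singular point.

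Here the base point moves and no stratification is assumed, so an asymptotic form of collapse is proved directly. The argument has four steps.

1. When distance functions nearly attain equality in Jensen's inequality, escape is nearly linear in the perturbation.
2. Linear escape fills out a piece of a normed space, which curvature forces to be Euclidean.
3. The Euclidean norm supplies convex functions that detect the variance of a martingale increment.
4. This variance offsets the gain from moving the minimizer of a random Fréchet function. Hence any two approximate solutions coalesce.

The coordinates used for collapse are the distance embeddings of Lytchak and Nagano [LN19]. Comparing martingales through variance inequalities and quadruple comparison follows [Stu02, CS08].

### Outline

Section 1 states the results and Section 2 collects prerequisites. Steps 1 and 2 occupy Section 3, Step 3 is Section 4, and Step 4 is Section 5.1. Section 5.2 gives a separate estimate for Gaussian noise. The theorems are proved in Section 6.

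## 1. Core ideas

Throughout, $(\mathcal F_t)_{0\le t\le1}$ is a complete right-continuous filtration. It is *continuous* if every real martingale has a continuous modification. The target $(X,d)$ is a separable Hadamard space. A random point $\xi$ is *integrable* if $\mathbb E\,d(o,\xi)<\infty$ for some $o\in X$. Processes that are modifications of each other are identified.

### 1.1. Linear setting

In $\mathbb R^k$, the martingale ending at $\xi$ is $M_t=\mathbb E[\xi\mid\mathcal F_t]$. Jensen's inequality and the tower property give two descriptions of it that make sense without linear structure.

**Definition 1.1.** An adapted process of integrable points of $X$ is a *martingale* if $\varphi(M_t)$ is a submartingale for every convex Lipschitz $\varphi:X\to\mathbb R$.

Write $\mathfrak b(\mu)$ for the Fréchet mean, or barycenter, of $\mu$. Write $\mathfrak b(\xi\mid\mathcal F_t)$ for the barycenter of the conditional law of $\xi$.

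**Definition 1.2.** Let $\Delta=\{s=t_0<\dots<t_N=t\}$ be a partition and $\xi$ an integrable $\mathcal F_t$-measurable point. Set
$$\xi_N=\xi,\qquad \xi_i=\mathfrak b(\xi_{i+1}\mid\mathcal F_{t_i}),\qquad \mathcal E^\Delta\xi=\xi_0 .$$
An adapted integrable process is a *barycentric martingale* if, for all $s<t$, $\mathcal E^\Delta M_t\to M_s$ in $L^1$ as the mesh of the partition $\Delta$ of $[s,t]$ tends to $0$.

### 1.2. Smooth manifold setting

On a manifold, the tower property fails only to third order in the size of the increments. The squared increments of a continuous martingale have bounded expected sum, so the accumulated failure vanishes in the limit. This is why barycentric schemes converge on smooth targets [Pic94].

### 1.3. Singular setting

At a singularity, the failure has first order.

**Example 1.3.** Glue three rays at their origins. Let $\xi$ be uniform on the three points at distance $r$ from the center. Its barycenter is the center. Now reveal first whether $\xi$ lies on the first ray, and afterward reveal $\xi$. The iterated barycenter lies on the first ray, at distance $r/3$ from the center.

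A space is *geodesically complete* if every geodesic segment extends to a line.

**Theorem 1.** *Let $X$ be locally compact and geodesically complete, and let the filtration be continuous. Every integrable $\mathcal F_1$-measurable point is the terminal value of exactly one martingale. This martingale is barycentric and has continuous paths. The distance between any two martingales is a submartingale.*

The theorem covers locally finite Euclidean buildings, phylogenetic tree spaces, and Hadamard manifolds. Uniqueness needs the hypothesis on the filtration: if $\xi$ in Example 1.3 is revealed all at once at time $1/2$, then either point found there can serve as $M_t$ for $t<1/2$.

### 1.4. Arbitrary targets

Gaussian noise has straight lines of its own, and these can replace the ones that collapse finds in the target.

**Theorem 2.** *Let $X$ be any separable Hadamard space, and let the filtration be generated by finitely or countably many independent Brownian motions. Every integrable $\mathcal F_1$-measurable point is the terminal value of exactly one barycentric martingale. This process is a martingale and has continuous paths.*

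Neither theorem contains the other. For instance, the filtration of Walsh's Brownian motion on three rays is continuous but not Brownian [Tsi97].

### 1.5. Nonlinear heat semigroups

For Markov transition kernels $p_t$ and a bounded measurable map $u$ into $X$, set
$$P_tu(x)=\mathfrak b\bigl(u_\sharp p_t(x,\cdot)\bigr).$$

**Corollary 3.** *Let $Z$ be an $(\mathcal F_t)$-Markov process with kernels $p_t$, started at $x$. Under the hypotheses of either theorem, $(P_{1/n})^nu(x)$ converges. The limit is the initial value of the barycentric martingale ending at $u(Z_1)$.*

In particular, Sturm's product formula converges at every point of every stochastically complete Riemannian manifold, for every separable Hadamard target.

## 2. Geometric and probabilistic prerequisites

### 2.1. Barycenters

For a probability measure $\mu$ with finite second moment, put
$$F_\mu(z)=\int d^2(z,y)\,\mu(dy),\qquad \operatorname{Var}\mu=\min F_\mu=F_\mu(\mathfrak b(\mu)).$$
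Write $\mu(\varphi)=\int\varphi\,d\mu$, and let $W_1$ be the Kantorovich distance. The following facts are in [Stu03, Sections 2, 4, and 6].

The metric is jointly convex, and $d^2(z,\gamma(t))-t^2$ is convex along every unit-speed geodesic $\gamma$. Reshetnyak's quadruple inequality and the variance inequality state that
$$d^2(x,y')+d^2(x',y)\le d^2(x,y)+d^2(x',y')+2d(x,x')\,d(y,y'),\tag{2.1}$$
$$F_\mu(z)\ge \operatorname{Var}\mu+d^2(z,\mathfrak b(\mu)).\tag{2.2}$$
The barycenter extends to measures with finite first moment. It lies in every closed convex set of full measure, and
$$d(\mathfrak b(\mu),\mathfrak b(\nu))\le W_1(\mu,\nu),\qquad \varphi(\mathfrak b(\mu))\le\mu(\varphi)\tag{2.3}$$
for convex Lipschitz $\varphi$. Iterating (2.3) along a partition of $[s,t]$ gives
$$d(\mathcal E^\Delta\xi,\mathcal E^\Delta\xi')\le\mathbb E[d(\xi,\xi')\mid\mathcal F_s],\qquad \varphi(\mathcal E^\Delta\xi)\le\mathbb E[\varphi(\xi)\mid\mathcal F_s].\tag{2.4}$$

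The next lemma bounds what is gained by moving the minimizer after a perturbation.

**Lemma 2.1.** $\operatorname{Var}\nu\ge F_\nu(\mathfrak b(\mu))-W_1(\mu,\nu)^2$.

*Proof.* Put $z=\mathfrak b(\mu)$ and $\ell=W_1(\mu,\nu)$. By (2.1), $F_\nu-F_\mu$ is $2\ell$-Lipschitz. By (2.2), every $y$ therefore satisfies
$$F_\nu(y)\ge F_\nu(z)+d^2(y,z)-2\ell\, d(y,z)\ge F_\nu(z)-\ell^2.\qquad\square$$

### 2.2. Frames

From here through Section 5.1, assume the hypotheses of Theorem 1 and fix a closed ball $K\subseteq X$. It is compact and convex.

An $L$-Lipschitz convex function $\varphi$ on $K$ has the convex Lipschitz extension $\min_{x\in K}(\varphi(x)+L\,d(x,\cdot))$ to $X$. Differences of convex Lipschitz functions form a vector lattice that contains the constants and separates points, so they are dense in $C(K)$.

Let $\|\cdot\|$ denote the maximum norm on $\mathbb R^m$.

**Definition 2.2.** For $1<\lambda\le2$, a *$\lambda$-frame* is a map $f=(f_1,\dots,f_m)$ with $f_i=d(z_i,\cdot)$ for some points $z_i\in X$, such that
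$$d(x,y)\le\lambda\max_i\bigl(f_i(y)-f_i(x)\bigr)\quad\text{for all }x,y\in K.\tag{2.5}$$
In particular, $\|f(y)-f(x)\|\le d(x,y)\le\lambda\|f(y)-f(x)\|$. Write $S=\sum_i f_i$.

**Lemma 2.3** (cf. [LN19]). *A $\lambda$-frame exists for every $\lambda\in(1,2]$.*

*Proof.* Put $s=\sqrt{1-\lambda^{-2}}$, and let $\{z_i\}$ be a finite $s$-net in the closed $1$-neighborhood of $K$. Given $x\ne y$, extend the segment from $y$ to $x$ by length $1$ to a point $z$, and choose $z_i$ within $s$ of $z$.

Angle comparison gives $\angle_x(z,z_i)\le\arcsin s$, so $\angle_x(y,z_i)\ge\pi-\arcsin s$. The CAT(0) law of cosines yields $d(z_i,y)\ge d(z_i,x)+d(x,y)/\lambda$. $\square$

### 2.3. Continuous filtrations

Two standard consequences of continuity of the filtration are needed; see [DM82] for the general theory.

- A càdlàg submartingale on $[0,1]$ that is bounded below has no negative jumps. Indeed, its Doob–Meyer decomposition has continuous martingale part.
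- Every stopping time $\tau$ with $0<\tau\le1$ is the increasing limit of stopping times $\tau_j<\tau$. Indeed, $1_{\{\tau\le t\}}$ differs from its compensator by a continuous martingale, so $\tau$ is predictable.

**Lemma 2.4.** *Every martingale in $X$ has a continuous modification.*

*Proof.* Let $z$ range over a countable dense set. Almost surely, each submartingale $d(z,M_t)$ is bounded and has one-sided limits along dyadic times. Closed balls are compact and these distances determine a point, so $M$ has such limits too.

For fixed $t<1$, right-continuity of the filtration gives
$$d(z,M_t)\le\mathbb E[d(z,M_{t+})\mid\mathcal F_t]=d(z,M_{t+}).$$
Letting $z\to M_{t+}$ shows that $M_t=M_{t+}$ almost surely. Thus $M$ may be taken càdlàg. The absence of negative jumps then gives $d(z,M_{t-})\le d(z,M_t)$ for all $t$ and $z$. Let $z\to M_t$. $\square$

## 3. Escape and collapse

### 3.1. Convex barycenters

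The present value of a martingale need not be the Fréchet mean of a future value. It is a barycenter in the weaker sense of Émery and Mokobodzki [EM91].

**Definition 3.1.** A point $x\in K$ is a *convex barycenter* of a probability measure $\mu$ on $K$ if the *Jensen gap*
$$I(\varphi)=\mu(\varphi)-\varphi(x)$$
is nonnegative for every convex Lipschitz $\varphi$ on $K$.

**Lemma 3.2.** *There is a convex Lipschitz function $\Phi\ge0$ on $K$ such that $F_\mu(x)\le I(\Phi)$ whenever $x$ is a convex barycenter of $\mu$.*

*Proof.* Take a $2$-frame and put $\Phi=4\sum_i f_i^2$. Since $f_i(x)\ge0$ and $I(f_i)\ge0$,
$$\int(f_i(y)-f_i(x))^2\,\mu(dy)=I(f_i^2)-2f_i(x)I(f_i)\le I(f_i^2).$$
Sum over $i$ and use (2.5). $\square$

Fix this function $\Phi$. In what follows, $f$ is an arbitrary $\lambda$-frame.

### 3.2. Linear escape

Perturb $\mu$ by a signed measure $g\mu$. In frame coordinates, the barycenter responds linearly, up to the Jensen gap of $S$.

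**Lemma 3.3.** *Let $x$ be a convex barycenter of $\mu$. If $g$ is measurable with $|g|\le1$ and $\mu(g)=0$, then*
$$\Bigl\|f\bigl(\mathfrak b((1+g)\mu)\bigr)-\int(1+g)f\,d\mu\Bigr\|\le6I(S).$$

*Proof.* Put $a=I(S)$, so that $0\le I(f_i)\le a$. Let $b_\pm=\mathfrak b((1\pm g)\mu)$. By (2.3),
$$c_i^\pm=\int(1\pm g)f_i\,d\mu-f_i(b_\pm)\ge0 .$$
The midpoint $y$ of $b_+$ and $b_-$ satisfies
$$f_i(y)\le\mu(f_i)-\tfrac12(c_i^++c_i^-)\le f_i(x)+a-\tfrac12c_i^+ .$$
Hence $d(x,y)\le2a$ by (2.5), and so $f_i(y)\ge f_i(x)-2a$. Comparing the two bounds gives $c_i^+\le6a$. $\square$

### 3.3. Collapse to a Euclidean space

Kirchheim's theorem [Kir94, Theorem 2] is used in the following form. Let $\rho$ be a metric on an open subset of a finite-dimensional normed space, bounded by a multiple of the norm distance. At almost every point $p$, some seminorm $|\cdot|$ satisfies
$$\rho(p+u,p+v)=|u-v|+o(\|u\|+\|v\|).$$

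**Proposition 3.4 (Collapse).** *Let $x_n$ be a convex barycenter of $\mu_n$, with Jensen gap $I_n$. Let $r_n>0$ satisfy*
$$F_{\mu_n}(x_n)=O(r_n^2)\quad\text{and}\quad I_n(S)=o(r_n).$$
*Put $u_n(y)=(f(y)-f(x_n))/r_n$, and suppose that $\zeta_n=(u_n)_\sharp\mu_n$ converges weakly to $\zeta$. Then the linear span $T$ of $\operatorname{supp}\zeta$ carries a Euclidean norm with*
$$\|u\|\le|u|\le\lambda\|u\|\quad\text{for all }u\in T.$$

*Proof.* Assume $T\neq0$. The measures $\zeta_n$ have bounded second moments, and their means tend to $0$.

Let $g:\mathbb R^m\to[-\frac12,\frac12]$ be continuous. Apply Lemma 3.3 to the perturbation $g\circ u_n-\zeta_n(g)$. The perturbed barycenters $b_n\in K$ satisfy
$$u_n(b_n)\longrightarrow\int u\,g(u)\,\zeta(du).$$
Let $O\subseteq T$ be the set of these limiting escape vectors. It is convex and symmetric. A linear functional that vanishes on $O$ vanishes $\zeta$-almost everywhere, so $O$ spans $T$. Thus $O$ is a neighborhood of $0$ in $T$.

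For each $p\in O$, choose points $b_n(p)\in K$ with $u_n(b_n(p))\to p$. Along a fixed nonprincipal ultrafilter, define
$$\rho(p,q)=\lim_n d(b_n(p),b_n(q))/r_n .$$
This metric satisfies (2.1), and $\|p-q\|\le\rho(p,q)\le\lambda\|p-q\|$.

Kirchheim's theorem gives an interior point $p$ and a norm $|\cdot|$ with the required bounds. Apply (2.1) to the points $p$, $p+tu$, $p+tv$, $p+t(u+v)$ and let $t\to0$. This gives
$$|u+v|^2+|u-v|^2\le2|u|^2+2|v|^2.$$
Replacing $(u,v)$ by $(u+v,u-v)$ gives the reverse inequality. The norm satisfies the parallelogram law and is therefore Euclidean. $\square$

## 4. Variance at convex barycenters

The goal of this section is an approximate version of (2.2) for convex barycenters. Its leading constant has to be $1$ in order to match Lemma 2.1.

### 4.1. Convex test functions

The first ingredient is a quantitative form of the usual composition rule for differences of convex functions.

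**Lemma 4.1.** *Let $H\in C_c^\infty(\mathbb R^m)$ satisfy $D^2H(u)[e,e]\le2\|e\|^2$ for all $u$ and $e$. Put $C_H=\max_i\sup|\partial_iH|$. For $x,z\in K$ and $r>0$, the function*
$$y\longmapsto d^2(z,y)-r^2H\Bigl(\frac{f(y)-f(x)}r\Bigr)+C_H\,r\,S(y)$$
*is convex and Lipschitz on $K$.*

*Proof.* Along a unit-speed geodesic $\gamma$, the functions $g_i=f_i\circ\gamma$ are convex and $1$-Lipschitz. If they are smooth, then
$$\frac{d^2}{dt^2}\,r^2H\Bigl(\frac{g-f(x)}r\Bigr)=D^2H[g',g']+r\sum_i\partial_iH\,g_i''\le2+C_H\,r\sum_i g_i''.$$
Hence $t^2-r^2H((g-f(x))/r)+C_H\,r\sum_i g_i$ is convex. Mollifying the $g_i$ proves this in general. Add the convex function $d^2(z,\gamma(t))-t^2$. $\square$

### 4.2. The approximate variance inequality

For $r>0$ and $t\ge0$, define the truncated square
$$h_r(t)=\max_{0\le a\le r}(2at-a^2).$$
It is increasing, satisfies $h_r(t)\le\min(t^2,2rt)$, and scales as $h_r(t)=r^2h_1(t/r)$.

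**Lemma 4.2.** *Fix a $\lambda$-frame and $\theta>0$. There is a constant $C$ such that, for all $r>0$, all $z\in K$, and every convex barycenter $x$ of any $\mu$,*
$$\lambda^{-6}\int h_r(d(x,y))\,\mu(dy)\le I(d^2(z,\cdot))+\theta r^2+\theta F_\mu(x)+CrI(S).$$

*Proof.* Suppose that the inequality fails with $C=n$ at $(r_n,z_n,x_n,\mu_n)$, for every $n$. Put
$$q_n=F_{\mu_n}(x_n)/r_n^2,\qquad a_n=I_n(S)/r_n,\qquad J_n=I_n(d^2(z_n,\cdot))/r_n^2\ge0 .$$
Since $h_1(t)\le2t$, failure implies $\theta q_n+na_n\le2\sqrt{q_n}$. Thus $q_n$ is bounded and $a_n\to0$.

Pass to a subsequence to which Proposition 3.4 applies, and adopt its notation. The limit $\zeta$ has finite second moment. Failure also implies
$$J_n+\theta\le\lambda^{-6}\int h_1(\lambda\|u\|)\,\zeta_n(du).$$
The integrand has linear growth, so the integrals converge. Therefore
$$\limsup_n J_n+\theta\le\lambda^{-4}\int|u|^2\,\zeta(du).\tag{4.1}$$

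To contradict (4.1), let $\pi$ be a linear projection of $\mathbb R^m$ onto $T$, and set
$$Q(u)=\lambda^{-4}|\pi u|^2-A\|u-\pi u\|_2^2 ,$$
where $\|\cdot\|_2$ is the standard Euclidean norm. On $T$ we have $Q(u)\le\lambda^{-2}\|u\|^2$. By compactness of the unit sphere, a sufficiently large $A$ gives $Q(u)\le\lambda^{-1}\|u\|^2$ on all of $\mathbb R^m$.

Choose a smooth $\eta:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Put
$$\chi_k(u)=\eta(k^{-1}\log\|u\|_2),\qquad \chi_k(0)=1,\qquad H=\chi_kQ .$$
The first and second derivatives of $\chi_k$ are $O(k^{-1}\|u\|^{-1})$ and $O(k^{-1}\|u\|^{-2})$. Consequently
$$D^2H[e,e]=2\chi_kQ(e)+O(k^{-1})\|e\|^2\le2\|e\|^2$$
for large $k$. Fix $k$ large enough that also
$$\zeta(H)\ge\lambda^{-4}\int|u|^2\,d\zeta-\theta/2 .$$

The function in Lemma 4.1 has nonnegative Jensen gap, and $H(0)=0$. Hence $J_n\ge\zeta_n(H)-C_Ha_n$. The right side converges to $\zeta(H)$, contradicting (4.1). $\square$

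**Proposition 4.3.** *For every $\varepsilon>0$, there are $r\in(0,1)$ and a convex Lipschitz function $\Psi:K\to[0,\varepsilon]$ with the following property. For all $z\in K$ and every convex barycenter $x$ of any $\mu$,*
$$\int h_r(d(x,y))\,\mu(dy)\le I\bigl(d^2(z,\cdot)+\Psi\bigr)+\varepsilon r^2 .$$

*Proof.* Since $h_r(t)\le\lambda^{-6}h_r(t)+(1-\lambda^{-6})t^2$, Lemmas 3.2 and 4.2 give the inequality with
$$\Psi=(\theta+1-\lambda^{-6})\Phi+CrS,$$
provided that $\theta\le\varepsilon$. Choose $\lambda$ and $\theta$ so that the first summand is at most $\varepsilon/2$ on $K$. After fixing a frame, this determines $C$ and $S$. Then choose $r$ so that the second summand is at most $\varepsilon/2$. $\square$

## 5. Coalescence

### 5.1. Coalescence via random measures

**Definition 5.1.** A process has *lead at most $h$* if it is a martingale for a filtration $(\mathcal F_{c(t)})$, where $c:[0,1]\to[0,1]$ is nondecreasing and $t\le c(t)\le t+h$.

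A martingale has lead $0$. For a partition of $[0,1]$ with mesh $h$, let $c(t)$ be the first partition point that is at least $t$. Setting $M_t=\xi_i$ when $c(t)=t_i$, with $\xi_i$ as in Definition 1.2, gives a process with lead at most $h$, by (2.4).

**Proposition 5.2.** *Let $M^n$ and $N^n$ be $K$-valued processes whose leads tend to $0$. If $M^n_1=N^n_1=\xi$ for all $n$, then*
$$\mathbb E\,d^2(M^n_0,N^n_0)\longrightarrow0 .$$

The proof takes a measure-valued limit and shows that its variance is zero. This way of proving strong convergence is familiar from the theory of Young measures.

*Proof.* It suffices to show that every subsequence has a further subsequence along which the conclusion holds.

*Step 1: the limiting random measure.* Take weak $L^2$ limits of $\frac12(\varphi(M^n_t)+\varphi(N^n_t))$, for dyadic $t$ and for $\varphi$ in a countable dense subset of $C(K)$. After diagonal extraction, these limits define random probability measures $\nu_t$ on $K$. Approximation by simple functions shows that
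$$\tfrac12\mathbb E[\varphi(M^n_t)+\varphi(N^n_t)]\longrightarrow\mathbb E\,\nu_t(\varphi)\tag{5.1}$$
for every bounded *random* element $\varphi$ of $C(K)$.

By right-continuity of the filtration, $\nu_t$ is $\mathcal F_t$-measurable. Also $\nu_1=\delta_\xi$. For deterministic convex Lipschitz $\varphi$, the process $\nu_t(\varphi)$ is a bounded submartingale.

Differences of such functions are dense in $C(K)$. Hence, almost surely, $\nu$ has one-sided limits in $W_1$ along the dyadics. Put $\mu_t=\nu_{t+}$ for $t<1$ and $\mu_1=\delta_\xi$. This process is adapted and càdlàg, and $\mu_t(\varphi)$ is again a submartingale.

By Section 2.3 and separability of $C(K)$, almost surely
$$\nu_0(\varphi)\le\mu_0(\varphi)\quad\text{and}\quad\mu_{t-}(\varphi)\le\mu_t(\varphi)\tag{5.2}$$
for all $t>0$ and all convex Lipschitz $\varphi$ simultaneously.

*Step 2: increments between stopping times.* Fix $\varepsilon>0$, and take $r$ and $\Psi$ from Proposition 4.3. Let $\sigma\le\tau$ be stopping times with finitely many dyadic values. Let $A\in\mathcal F_\sigma$, and put $\ell=W_1(\nu_\sigma,\nu_\tau)$.

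Kantorovich duality and (5.1) give, for any bounded random variable $a\ge0$,
$$\mathbb E[a\ell]\le\liminf_n\tfrac12\mathbb E\bigl[a\,d(M^n_\sigma,M^n_\tau)+a\,d(N^n_\sigma,N^n_\tau)\bigr].\tag{5.3}$$
Take $a=1_A\min(\ell,r)$. Since $a^2\le2a\ell-a^2$, the definition of $h_r$ gives
$$\mathbb E\,a^2\le\liminf_n\tfrac12\mathbb E\bigl[1_A\,h_r(d(M^n_\sigma,M^n_\tau))+1_A\,h_r(d(N^n_\sigma,N^n_\tau))\bigr].$$

Both $\sigma$ and $\tau$ are stopping times for the filtration of $M^n$. By optional sampling and separability, $M^n_\sigma$ is almost surely a convex barycenter of the conditional law of $M^n_\tau$, given the past of that filtration at $\sigma$. The same holds for $N^n$.

The event $A$ and the point $z=\mathfrak b(\nu_\sigma)$ are measurable with respect to both of these pasts. Apply Proposition 4.3 conditionally, and pass to the limit using (5.1). The result is
$$\mathbb E\bigl[1_A\min(\ell,r)^2\bigr]\le\mathbb E\Bigl[1_A\Bigl(F_{\nu_\tau}(\mathfrak b(\nu_\sigma))-\operatorname{Var}\nu_\sigma+\nu_\tau(\Psi)-\nu_\sigma(\Psi)+\varepsilon r^2\Bigr)\Bigr].\tag{5.4}$$
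Taking $a=\ell$ in (5.3) and using Lemma 3.2 gives in the same way
$$\mathbb E\,\ell^2\le\mathbb E[\nu_\tau(\Phi)-\nu_\sigma(\Phi)].\tag{5.5}$$

Now approximate arbitrary stopping times $\sigma\le\tau\le1$ by dyadic ones, strictly from the right wherever they are less than $1$. Bounded convergence proves (5.4) and (5.5) for them, with $\mu$ in place of $\nu$.

*Step 3: the variance vanishes.* Set
$$U_t=\operatorname{Var}\mu_t+\mu_t(\Psi).$$
If $W_1(\mu_\sigma,\mu_\tau)\le r$ on $A$, then Lemma 2.1 and (5.4) yield
$$\mathbb E[1_A(U_\tau-U_\sigma)]\ge-\varepsilon r^2\,\mathbb P(A).\tag{5.6}$$

Define stopping times and events by
$$\sigma_0=0,\qquad \sigma_{k+1}=1\wedge\inf\{t>\sigma_k:W_1(\mu_{\sigma_k},\mu_t)>r\},\qquad A_k=\{\sigma_k<1\}.$$
Right-continuity gives $\sigma_{k+1}>\sigma_k$ on $A_k$, and $W_1(\mu_{\sigma_k},\mu_{\sigma_{k+1}})\ge r$ on $A_{k+1}$. Summing (5.5) shows that
$$r^2\sum_{k\ge1}\mathbb P(A_k)\le\max_K\Phi .\tag{5.7}$$
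In particular, $\sigma_k=1$ for all large $k$, almost surely.

Choose stopping times $\tau_j<\sigma_{k+1}$ increasing to $\sigma_{k+1}$. Apply (5.6) on $A_k$ to $\sigma_k$ and $\sigma_k\vee\tau_j$, and let $j\to\infty$. The process $U$ has no negative jumps, by (5.2), because variance is a minimum of integrals of convex functions. Therefore
$$\mathbb E[U_{\sigma_{k+1}}-U_{\sigma_k}]\ge-\varepsilon r^2\,\mathbb P(A_k).$$
Sum over $k$, using (5.7) and $U_1=\Psi(\xi)\le\varepsilon$. This gives
$$\mathbb E\operatorname{Var}\mu_0\le\varepsilon\bigl(2+\max_K\Phi\bigr).$$

Neither $\mu_0$ nor $\Phi$ depends on $\varepsilon$, so $\operatorname{Var}\mu_0=0$. By (5.2), $\nu_0=\delta_x$ for a random point $x$. Applying (5.1) to $d^2(x,\cdot)$ shows that $M^n_0$ and $N^n_0$ both converge to $x$ in $L^2$. $\square$

### 5.2. Coalescence via Gaussian translation

In this subsection, $X$ is any separable Hadamard space. The argument combines subadditivity of approximate energies, as in Korevaar and Schoen [KS93], with a discrete form of the variational inequality for gradient flows [May98].

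Let $\mathbb T$ be a flat torus with its uniform probability measure. Let $g$ be a centered Gaussian vector, possibly degenerate. For Lipschitz maps $u,v:\mathbb T\to X$, define
$$P_tu(p)=\mathfrak b\bigl(\text{law of }u(p+\sqrt t\,g)\bigr),\qquad D(u,v)=\int d^2(u(p),v(p))\,dp,$$
$$e_t(u)=\mathbb E\int d^2\bigl(u(p),u(p+\sqrt t\,g)\bigr)\,dp .$$
By (2.3) and translation invariance, $P_t$ increases neither Lipschitz constants, nor uniform distances, nor any of the energies $e_\delta$.

Given an $L$-Lipschitz map $u_0$ and a partition $\Delta=\{0=t_0<\dots<t_N\le1\}$, define
$$u_{t_{i+1}}=P_{t_{i+1}-t_i}u_{t_i}.$$
Put $\Lambda=L^2\,\mathbb E|g|^2$.

**Proposition 5.3.** *Suppose that $\Delta$ has mesh at most $h\le1$. Let $u'$ be constructed from $u_0$ using a refinement of $\Delta$. Then*
$$D(u_{t_N},u'_{t_N})\le14\Lambda h^{1/3}.$$

*Proof.* Put $h_i=t_{i+1}-t_i$ and
$$V_i=\mathbb E\int d^2\bigl(u_{t_{i+1}}(p),u_{t_i}(p+\sqrt{h_i}\,g)\bigr)\,dp .$$
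For $s<t$ in $\Delta$, let $V(s,t)$ be the sum of the $V_i$ over the steps in $[s,t]$. Define $V'(s,t)$ likewise for $u'$. Write $\tau=t-s$.

*Step 1: comparison on one block.* Iterate (2.2) over $[s,t]$ with the test point $v(p)$, and integrate in $p$. For any Lipschitz map $v$, this gives
$$D(v,u_t)+V(s,t)\le\mathbb E\int d^2\bigl(v(p),u_s(p+\sqrt\tau\,g)\bigr)\,dp .$$
The pair $(p,p+\sqrt\tau\,g)$ is exchangeable. By (2.1), the right side is therefore at most
$$D(v,u_s)+\tfrac12e_\tau(v)+\tfrac12e_\tau(u_s).$$
Apply the resulting inequality to $u$ with $v=u'_s$, and then to $u'$ with $v=u_t$. Adding, and using $e_\tau(u_t)\le e_\tau(u_s)$, yields
$$D(u_t,u'_t)-D(u_s,u'_s)\le\bigl[e_\tau(u_s)-V(s,t)\bigr]+\bigl[e_\tau(u'_s)-V'(s,t)\bigr].\tag{5.8}$$

*Step 2: comparison of scales.* For an $L$-Lipschitz map $v$, the function $a\mapsto e_{a^2}(v)^{1/2}$ is subadditive, by the triangle inequality along the direction $g$. It is also at most $a\sqrt\Lambda$.

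Fix $\delta>0$. Splitting $\sqrt\tau$ as $\sqrt\delta+(\sqrt\tau-\sqrt\delta)$ gives
$$e_\tau(v)\le e_\delta(v)+\Lambda(\tau-\delta)\quad\text{for }\tau\ge\delta.\tag{5.9}$$
Splitting $\sqrt\delta$ into steps of length $2\sqrt{h_i}$ and one remainder gives
$$\Bigl(\frac{e_{4h_i}(v)}{4h_i}\Bigr)^{1/2}\ge\Bigl(\frac{e_\delta(v)}{\delta}\Bigr)^{1/2}-2\sqrt{\Lambda h/\delta}.$$

The two points $u_{t_i}(p\pm\sqrt{h_i}\,g)$ can be joined through $u_{t_{i+1}}(p)$, so $e_{4h_i}(u_{t_i})\le4V_i$. Since $e_\delta\le\Lambda\delta$, it follows that
$$V_i\ge h_i\Bigl(\frac{e_\delta(u_{t_i})}\delta-4\Lambda\sqrt{h/\delta}\Bigr).$$
The energy $e_\delta$ decreases along the scheme. Hence, for $\tau\ge\delta$,
$$V(s,t)\ge e_\delta(u_t)-4\Lambda\tau\sqrt{h/\delta}.\tag{5.10}$$

*Step 3: summation.* Divide $[0,t_N]$ into blocks with endpoints in $\Delta$ and lengths in $[\delta,\delta+h]$, followed by at most one block shorter than $\delta$.

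On each full block, (5.9) and (5.10) bound the first bracket in (5.8) by
$$e_\delta(u_s)-e_\delta(u_t)+\Lambda h+4\Lambda\tau\sqrt{h/\delta}.$$
On the short block, it is at most $\Lambda\delta$. The energies telescope, and there are at most $1/\delta$ full blocks. The sum is therefore at most
$$\Lambda\bigl(2\delta+h/\delta+4\sqrt{h/\delta}\bigr).$$
For $\delta=h^{1/3}$, this is at most $7\Lambda h^{1/3}$. The second bracket obeys the same bound. $\square$

## 6. Martingales with prescribed terminal value

### 6.1. From convergence to martingales

**Lemma 6.1.** *Suppose that, for all $s<t$, the points $\mathcal E^\Delta\xi$ converge in $L^1$ as the mesh of the partition $\Delta$ of $[s,t]$ tends to $0$, for an $L^1$-dense set of $\mathcal F_t$-measurable points $\xi$. Then they converge for every integrable $\mathcal F_t$-measurable $\xi$, to a limit $\mathcal E_{s,t}\xi$.*

*With $\mathcal E_{1,1}$ the identity, $M_t=\mathcal E_{t,1}\xi$ is the unique barycentric martingale ending at $\xi$. It is a martingale, and the distance between two such processes is a submartingale.*

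*Proof.* The contraction in (2.4) extends convergence from the dense set. Both inequalities in (2.4) pass to the limit. Using partitions that contain $t$, together with the contraction, gives
$$\mathcal E_{s,1}=\mathcal E_{s,t}\circ\mathcal E_{t,1}.$$
Thus $M$ is barycentric, and the two submartingale assertions follow from (2.4). Uniqueness is the case $t=1$ of Definition 1.2. $\square$

### 6.2. Continuous filtrations

*Proof of Theorem 1.* Suppose first that $\xi$ is $\mathcal F_t$-measurable and takes values in a closed ball $K$. Its iterated barycenters also lie in $K$.

Apply Proposition 5.2, with time rescaled from $[s,t]$, to any two sequences of partitions with mesh tending to $0$. It shows that $\mathcal E^\Delta\xi$ is Cauchy in $L^2$. Bounded points are dense in $L^1$, so Lemma 6.1 gives a barycentric martingale for every integrable terminal value. Lemma 2.4 gives continuity.

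For uniqueness, let $M$ be any martingale ending at $\xi$, taken continuous by Lemma 2.4. If $M$ takes values in a ball, apply Proposition 5.2 on $[t,1]$ to the constant sequence $M$ and a sequence of barycentric schemes. This gives $M_t=\mathcal E_{t,1}\xi$.

In general, put
$$\rho=1\wedge\inf\{t:d(o,M_t)\ge R\}.$$
Define $M^R_t=M_{t\wedge\rho}$ on the event $\{d(o,M_0)\le R\}$, and $M^R_t=o$ elsewhere. Optional stopping shows that $M^R$ is a bounded martingale. Hence $M^R_t=\mathcal E_{t,1}M^R_1$.

Almost surely $M^R=M$ for all large $R$. The bound
$$d(o,M^R_1)\le\mathbb E[d(o,\xi)\mid\mathcal F_\rho]$$
gives uniform integrability, so $M^R_1\to\xi$ in $L^1$. The contraction property now gives $M_t=\mathcal E_{t,1}\xi$.

Thus every martingale is barycentric, and Lemma 6.1 gives the assertion about distances. $\square$

**Remark 6.2.** Proposition 5.2 uses only Jensen's inequality for the approximating processes. For bounded $\xi$, any measurable choice of convex barycenters at the partition points therefore leads to the same limit.

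### 6.3. Brownian filtrations

*Proof of Theorem 2.* Fix $s<t$. Let $B$ consist of finitely many of the generating Brownian motions. Choose times $s_1,\dots,s_l\le t$, and put
$$Y_a=(B_{a\wedge s_1},\dots,B_{a\wedge s_l}).$$
Consider the terminal values $\xi=u(Y_t)$, where $u$ is Lipschitz and periodic with respect to a full lattice.

These values are dense in $L^1$. To see this, approximate a given $\mathcal F_t$-measurable point by one with finitely many values. Approximate the vector of indicators of those values by a simplex-valued Lipschitz function of some $Y_t$ that is constant outside a compact set. Periodize with a large period. Finally, compose with the weighted barycenter of the finitely many values, which is Lipschitz by (2.3).

The process $Y$ has independent centered Gaussian increments. Hence $\mathcal E^\Delta\xi=u^\Delta(Y_s)$, where $u^\Delta$ is obtained from $u$ by successive operators of the kind in Section 5.2.

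A step of length at most $h$ moves the current map by $O(\sqrt h)$ in uniform distance. Inserting the times $s_j$ into $\Delta$ therefore changes $u^\Delta$ by $O(\sqrt h)$, so assume that those in $[s,t]$ belong to $\Delta$.

Between consecutive such times, the increments of $Y$ are stationary. Proposition 5.3, applied with time reversed and with common refinements, gives convergence in $L^2(\mathbb T)$ on each of these intervals. The common Lipschitz bound makes the convergence uniform. Since the operators do not increase uniform distances, their composition over the finitely many intervals converges too. Lemma 6.1 now applies.

For these terminal values with $t=1$, the martingale has the form $M_s=\bar u_s(Y_s)$. The maps $\bar u_s$ are uniformly Lipschitz. Comparison with a constant terminal value in (2.4) gives
$$\sup_p d(\bar u_s(p),\bar u_{s'}(p))=O(|s-s'|^{1/2}).$$
Thus $M$ is continuous.

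For general $\xi$, take such terminal values $\xi^n\to\xi$ in $L^1$. The distances between their martingales are submartingales. Doob's maximal inequality gives convergence in probability, uniformly in time, so the limit has a continuous modification. $\square$

### 6.4. The heat semigroup and the remaining case

*Proof of Corollary 3.* For the uniform partition $\Delta$ of $[0,1]$ into $n$ steps, the Markov property gives
$$\mathcal E^\Delta u(Z_1)=(P_{1/n})^nu(x).$$
Apply Theorem 1 or Theorem 2. $\square$

Brownian motion on a stochastically complete manifold is constructed on Wiener space by stochastic development, so Theorem 2 gives the assertion following Corollary 3.

The arguments above do not treat filtrations with jumps, nor arbitrary Hadamard targets in non-Brownian filtrations. Theorem 2 also asserts uniqueness only among barycentric martingales. The following statement, which is not proved here, would extend both convergence results.

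**Conjecture 6.3.** *For every separable Hadamard space and every complete right-continuous filtration, the iterated barycenters $\mathcal E^\Delta\xi$ of an integrable point converge in $L^1$ as the mesh tends to $0$.*
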